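\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\m}{\mathfrak m}

\title[Hilbert-Kunz functions with prescribed signs]
{A periodic complex on a quadric and an application to Hilbert-Kunz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 13A35, 13C14, 13D15, 13D40.\\
\indent Key words and phrases. Hilbert-Kunz function, finite projective
dimension, Koszul complex, matrix factorization.}

\begin{document}

\begin{abstract}
The purpose of this paper is to give an elementary proof of the following
theorem of Chan and Kurano. Among the maximal primary ideals of finite
projective dimension in $d$-dimensional Cohen-Macaulay local rings of
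characteristic $p$, there is one whose Hilbert-Kunz polynomial has arbitrarily
prescribed signs in the degrees $d/2<i<d$ and no terms in the degrees
$i\le d/2$. The main point is a direct construction, over the quadric
$x_1y_1+\cdots+x_my_m=0$, of a bounded free complex with homology of finite
length whose Euler characteristic on the linear subspace $y=0$ is odd.
Neither $K$-theory nor intersection theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$ and prime
characteristic $p$, and let $I$ be an $\m$-primary ideal. In this paper we
construct pairs $(R,I)$ for which the Hilbert-Kunz function
$n\mapsto\ell_R(R/I^{[p^n]})$ is a polynomial in $p^n$ with coefficients of
prescribed signs. Here $I^{[p^n]}$ is generated by the $p^n$-th powers of the
elements of $I$.

Monsky~\cite{M} showed that this function grows like a positive multiple of
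$p^{dn}$. Its lower order behavior can be irregular; see the survey~\cite{C}.
It is, however, a polynomial in $p^n$ when $R$ is $F$-finite with perfect
residue field and $I$ has finite projective dimension
\cite[Corollary~3.3]{C}. The main theorem of Chan and Kurano~\cite{CK} says
that the upper half of such a polynomial can have any pattern of signs.

\begin{Theorem}[{\cite[Theorem~1.1]{CK}}]\label{HK}
Fix a prime $p$ and an integer $d\ge1$. Choose $\epsilon_i\in\{-1,0,1\}$ for
each integer $i$ with $d/2<i<d$. Then one can find a Cohen-Macaulay local ring
$(R,\m)$ of characteristic $p$ and dimension $d$, an $\m$-primary ideal $I$ of
finite projective dimension, and positive integers $\alpha$ and $\beta_i$ such
that
\[
\ell_R(R/I^{[p^n]})=\alpha p^{dn}+\sum_{d/2<i<d}\epsilon_i\beta_i\,p^{in}
\qquad\text{for all } n\ge0 .
\]
\end{Theorem}

In \cite{CK} the statement is made with rational $\alpha$, $\beta_i$ and for
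$n>0$. The proof there uses the singular Riemann-Roch theorem to express the
coefficients by localized Chern characters. The signs are controlled by a test
module, which is obtained from the theory of the Cohen-Macaulay cone and an
analysis of Todd classes of Segre products. The required free complexes come
from the work of Roberts-Srinivas~\cite{RS} and Kurano~\cite{K}, which rests on
the localization theorem of Thomason-Trobaugh~\cite{TT}. Our proof needs none of
these. It uses basic properties of Koszul complexes and of complete
Cohen-Macaulay rings, and the theorem of Peskine and Szpiro that the Frobenius
map preserves finite free resolutions.

Let us sketch the argument. We produce one coefficient at a time. The ring
\[
A=k[[x_1,\dots,x_m,y_1,\dots,y_m]]/(x_1y_1+\cdots+x_my_m)
\]
has dimension $2m-1$, and $L=A/(y_1,\dots,y_m)$ has dimension $m$. Both are
hypersurfaces, so the $q$-th power map multiplies Euler characteristics over
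them by $q^{2m-1}$ and $q^m$ respectively. Suppose that $G$ is a bounded free
$A$-complex with homology of finite length and that $G\otimes_AL$ has nonzero
Euler characteristic. Then $G$ gives, over the idealization of a high syzygy of
$L$, a function with exactly one term below the top degree, in codimension
$m-1$. Such functions can be added by tensoring the rings over a common Noether
normalization.

The difficulty lies in the existence of $G$, which contradicts the naive
extension of Serre's vanishing theorem when $m\ge2$. Such complexes were found
by explicit matrix computations by Dutta-Hochster-McLaughlin~\cite{DHM} for
$m=2$ and by Miller-Singh~\cite{MS} for $m=3$. For all $m$ their existence
follows from \cite{RS}. See Piepmeyer-Roberts~\cite{PR} for a constructive
approach to \cite{RS}, and Ma~\cite[Appendix~A]{Ma} for a streamlined account of
the $K$-theoretic argument. Dao-Kurano~\cite{DK} obtain such complexes from
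Hochster's theta pairing, that is, from periodic complexes, by means of
resolution of singularities and \cite{TT}. We also start from a periodic
complex $E$, but proceed directly. We tensor $E$ with two Koszul complexes
spliced together and get a sum of an \emph{odd} number of copies of
$E\oplus E[1]$. This sum is isomorphic to its odd shifts. After truncation such
an isomorphism becomes a surjection, and its kernel is $G$. A count modulo $2$
shows that the Euler characteristic does not vanish. The use of $E\oplus E[1]$
in place of $E$ is suggested by a well-known device of Thomason
(cf.\ \cite{TT}). The use of syzygies and idealization, and the final passage
from a complex to an ideal, follow \cite{CK}.

The paper has three more sections. Section~2 contains two lemmas on Euler
characteristics of Frobenius powers. In Section~3 we state the existence of $G$
as Lemma~\ref{key} and deduce Theorem~\ref{HK} from it. Lemma~\ref{key} is
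proved in Section~4, which does not depend on the results of Sections~2 and~3.

\section{Euler characteristics of Frobenius powers}

Throughout, $k$ is a perfect field of characteristic $p$, for instance
$\mathbb F_p$, and $q$ runs over the powers $p^n$ with $n\ge0$. Local rings are
Noetherian of characteristic $p$. The shift of a complex $X$ is given by
$X[t]_j=X_{j-t}$.

For a local ring $R$, let $C(R)$ be the class of bounded complexes of finite
free $R$-modules whose homology has finite length. A complex $G\in C(R)$ is
split exact at each non-maximal prime. Hence
\[
\chi_G(M)=\sum_j(-1)^j\ell_R(H_j(G\otimes_RM))
\]
is defined for finitely generated $M$, and it is additive on short exact
sequences. Let $G^{[q]}\in C(R)$ be the base change of $G$ along $a\mapsto a^q$;
its matrices are obtained by raising all entries to the $q$-th power. Put
\[
h_G(q)=\chi_{G^{[q]}}(R).
\]

\begin{Fact}\label{fact}
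We use the following standard properties.
\begin{enumerate}
\item Quasi-isomorphic members of $C(R)$ are homotopy equivalent, so they have
the same function $h$. Moreover $h$ is additive on short exact sequences in
$C(R)$. In particular $h_{G[1]}=-h_G$, and the mapping cone of $X\to G$ has the
function $h_G-h_X$.
\item For a module $Q$ of finite length and finite projective dimension, put
$h_Q=h_G$, where $G$ is a finite free resolution of $Q$. This is additive on
short exact sequences of such modules. By Peskine-Szpiro~\cite{PS} (see
\cite[Theorem~8.2.7]{BH}), $G^{[q]}$ has homology only in degree $0$. Therefore
$h_{R/I}(q)=\ell_R(R/I^{[q]})$ if $I$ is $\m$-primary of finite projective
dimension.
\item Let $R$ be Cohen-Macaulay of dimension $d\ge1$, and let $J$ be generated
by a system of parameters. Then the Koszul complex resolves $R/J$, we have
$h_{R/J}(q)=\ell_R(R/J)\,q^d$, and $J^v/J^{v+1}$ is a free $R/J$-module of rank
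$\binom{v+d-1}{d-1}$.
\end{enumerate}
\end{Fact}

The first lemma is well known (cf.\ Dutta~\cite{D}).

\begin{Lemma}\label{hyper}
Let $B=S/(f)$, where $S=k[[z_0,\dots,z_e]]$ and $f$ is a nonzero nonunit. Then
$h_G(q)=\chi_G(B)\,q^e$ for every $G\in C(B)$.
\end{Lemma}

\begin{proof}
Write ${}^qM$ for a module $M$ with scalars restricted along $a\mapsto a^q$.
This functor is exact. Since $k$ is perfect, it preserves length, and ${}^qS$ is
$S$-free of rank $q^{e+1}$. Thus ${}^qS/f\cdot{}^qS={}^q(S/f^qS)$ is $B$-free of
rank $q^{e+1}$. The powers of $f$ give it a filtration with $q$ factors, each
isomorphic to ${}^qB$. Hence $q^{e+1}\chi_G(B)=q\,\chi_G({}^qB)$. Finally
$G\otimes_B{}^qB={}^q(G^{[q]})$, so $\chi_G({}^qB)=h_G(q)$.
\end{proof}

The second lemma replaces a complex by an ideal. It combines the reduction to
modules in \cite[Proposition~2]{RS} with a form of Kumar's method
(\cite[Lemma~9.10]{Sr}, as used in \cite{CK}). We include the proof.

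\begin{Lemma}\label{ideal}
Let $(R,\m)$ be Cohen-Macaulay of dimension $d\ge2$ and let $G\in C(R)$. Then
there are an $\m$-primary ideal $I$ of finite projective dimension and an integer
$c$ such that $\ell_R(R/I^{[q]})=h_G(q)+cq^d$ for all $q$. The ideal $I$ can be
taken inside an ideal generated by a system of parameters.
\end{Lemma}

\begin{proof}
Write $h\equiv h'$ if $h-h'$ is a constant integer multiple of $q^d$. Fix a
system of parameters $a_1,\dots,a_d$.

First, for each cycle $g\in G_t$ there is a chain map
$K(a_1^{\nu_1},\dots,a_d^{\nu_d})[t]\to G$ with $1\mapsto g$, where $K(-)$ is the
Koszul complex and the $\nu_j\ge1$ are suitable exponents. Indeed, start with
the map $R[t]\to G$, $1\mapsto g$, and suppose it has been extended to a map
$\varphi$ on $K'=K(a_1^{\nu_1},\dots,a_{j-1}^{\nu_{j-1}})[t]$. The homology of
$\operatorname{Hom}(K',G)$ has finite length, so $a_j^{\nu_j}\varphi$ is
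null-homotopic for some $\nu_j\ge1$. A null-homotopy extends $\varphi$ to the
cone of $a_j^{\nu_j}$ on $K'$, which is the next Koszul complex.

Suppose that the homology of $G$ lies in degrees $t,\dots,u$, where we take $u$
even. If $t<u$, choose a finite sum $X$ of shifted Koszul complexes as above and
a map $X\to G$ which is onto on $H_t$. Since $X$ has homology only in degree $t$,
the cone has homology in degrees $t+1,\dots,u$. Its function is
$h_G-h_X\equiv h_G$. Repeating this, we reach a member of $C(R)$ with a single
homology module $Q$, in the even degree $u$. Then $Q$ has finite length and
finite projective dimension, and $h_Q\equiv h_G$.

Let $J$ be an ideal generated by a system of parameters with $JQ=0$. As $d\ge2$,
Fact~\ref{fact}(3) gives a surjection $J^v/J^{v+1}\to Q$ for some $v\ge1$. Write
its kernel as $I/J^{v+1}$. Then $J^{v+1}\subset I\subset J$, and
\[
0\longrightarrow Q\longrightarrow R/I\longrightarrow R/J^v\longrightarrow0
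\]
is exact. Since $R/J^v$ is filtered by copies of $R/J$, the module $R/I$ has
finite projective dimension and $h_{R/I}\equiv h_Q\equiv h_G$. Now apply
Fact~\ref{fact}(2).
\end{proof}

\section{Hilbert-Kunz functions with prescribed signs}

The proof of Theorem~\ref{HK} rests on the following lemma.

\begin{Lemma}\label{key}
For $m\ge1$ put
\[
A=k[[x_1,\dots,x_m,y_1,\dots,y_m]]/(x_1y_1+\cdots+x_my_m),\qquad
L=A/(y_1,\dots,y_m).
\]
Then $\chi_G(L)$ is odd for some $G\in C(A)$.
\end{Lemma}

We postpone its proof to Section~4 and prove Theorem~\ref{HK} now. If $d\le2$,
there is no integer $i$ with $d/2<i<d$, and the maximal ideal of
$k[[t_1,\dots,t_d]]$ will do. So let $d\ge3$. All local rings below have
coefficient field $k$, so all lengths are dimensions over $k$.

\medskip\noindent
{\bf Step 1.}
Fix $i$ with $d/2<i<d$. We construct a complete Cohen-Macaulay local ring $R_i$
of dimension $d$ and a complex $G_i\in C(R_i)$ such that
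\begin{equation}\label{single}
h_{G_i}(q)=a_iq^d+b_iq^i,\qquad a_i,b_i\in\mathbb Z,\quad b_i\ne0 .
\end{equation}

Put $m=d-i+1$ and $e=2m-1$. The inequality $i>d/2$ says exactly that $e\le d$.
Take $A$, $L$ and $G$ from Lemma~\ref{key}. The ring $A$ is Cohen-Macaulay of
dimension $e$, and $L=k[[x_0,\dots,x_m]]/(x_0)$. Applying Lemma~\ref{hyper} to
$G$ over $A$ and to $G\otimes_AL$ over $L$, we get
\[
\chi_{G^{[q]}}(A)=\chi_G(A)\,q^e,\qquad \chi_{G^{[q]}}(L)=\chi_G(L)\,q^m .
\]
Choose an exact sequence
\[
0\to N\to A^{r_{e-1}}\to\cdots\to A^{r_0}\to L\to0 .
\]
By the depth lemma $N$ is a maximal Cohen-Macaulay module. So the idealization
$B=A\ltimes N$, which is $A\oplus N$ with $N^2=0$, is a complete Cohen-Macaulay
local ring of dimension $e$. Since $e$ is odd, additivity gives
\[
\chi_{G^{[q]}}(B)=\rho\,\chi_G(A)\,q^e-\chi_G(L)\,q^m,
\qquad\text{where }\rho=1+\sum_j(-1)^jr_j .
\]
Put $R_i=B[[z_1,\dots,z_{d-e}]]$ and $G_i=G\otimes_AK(z_1,\dots,z_{d-e};R_i)$.
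Then $G_i^{[q]}$ is quasi-isomorphic to
$G^{[q]}\otimes_AR_i/(z_1^q,\dots,z_{d-e}^q)$, and the last ring is $B$-free of
rank $q^{d-e}$. Hence $h_{G_i}(q)=q^{d-e}\chi_{G^{[q]}}(B)$. As $d-e+m=i$, this is
\eqref{single} with $b_i=-\chi_G(L)$.

\medskip\noindent
{\bf Step 2.}
We move all the complexes $G_i$ to one ring. Put $T=k[[t_1,\dots,t_d]]$ and map
$t_1,\dots,t_d$ to a system of parameters of $R_i$. Since $R_i$ is complete and
Cohen-Macaulay, it is a finite free $T$-module. Let $R$ be the tensor product
over $T$ of the rings $R_i$, $d/2<i<d$. Then $R/(t_1,\dots,t_d)$ is a tensor
product over $k$ of finite local $k$-algebras with residue field $k$, so it is
local with residue field $k$. Being finite and free over $T$, the ring $R$ is
therefore local and Cohen-Macaulay of dimension $d$.

Moreover $R$ is free over $R_i$, say of rank $\lambda_i\ge1$. The complex
$G_i'=G_i\otimes_{R_i}R$ satisfies $(G_i')^{[q]}=G_i^{[q]}\otimes_{R_i}R$. Hence
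$G_i'\in C(R)$ and
\[
h_{G_i'}(q)=\lambda_ia_iq^d+\lambda_ib_iq^i .
\]

\medskip\noindent
{\bf Step 3.}
Put $\beta_i=\lambda_i|b_i|>0$. Take the direct sum of the complexes $G_i'$ with
$\epsilon_ib_i>0$ and the complexes $G_i'[1]$ with $\epsilon_ib_i<0$, and apply
Lemma~\ref{ideal} to it. We obtain an $\m$-primary ideal $I$ of finite
projective dimension and an integer $\alpha$ such that
\[
\ell_R(R/I^{[q]})=\alpha q^d+\sum_{d/2<i<d}\epsilon_i\beta_iq^i
\]
for all $q$. Since $I$ lies in an ideal $J$ generated by a system of parameters,
the left side is at least $\ell_R(R/J^{[q]})\ge q^d$. Hence $\alpha>0$. This
proves Theorem~\ref{HK}.\qed

\begin{Remark}
The ring $R$ and the numbers $\beta_i$ do not depend on the $\epsilon_i$. Taking
$|\epsilon_i|$ copies of each summand in Step~3, one may let the $\epsilon_i$ be
arbitrary integers.
\end{Remark}

\section{Proof of Lemma~\ref{key}}

If an element $z$ acts null-homotopically on a complex $E$, then
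$E\otimes K(z)\cong E\oplus E[1]$. We need the following extension of this
familiar fact.

\begin{Lemma}\label{split}
Let $A$ be an algebra over $S=k[z_1,\dots,z_s]$, and let $E$ be a complex of
$A$-modules on which multiplication by each $z_j$ is null-homotopic. Let $P$ be
a bounded complex of finite free $S$-modules whose matrices have entries in
$(z_1,\dots,z_s)$. Then there is an isomorphism of complexes of $A$-modules
\[
E\otimes_SP\cong\bigoplus_tE[t]^{\oplus\operatorname{rank}P_t}.
\]
\end{Lemma}

\begin{proof}
Let $\delta$ and $\partial$ be the differentials of $E$ and $P$. Fix bases of the
$P_t$, and let $\partial_j$ be obtained from $\partial$ by setting
$z_{j+1}=\cdots=z_s=0$. Then $\partial_j^2=0$, $\partial_s=\partial$ and
$\partial_0=0$. We let operators on $E$ and on $P$ act on the graded module
$E\otimes_SP$ with the usual sign rule, so that operators of odd degree on
different factors anticommute. The two complexes in the statement are then given
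by the differentials $\delta+\partial_s$ and $\delta+\partial_0$. So it suffices
to show that $\delta+\partial_{j-1}$ and $\delta+\partial_j$ define isomorphic
complexes.

Write $\partial_j-\partial_{j-1}=z_j\sigma$, where $\sigma$ is an operator of
degree $-1$ on $P$. We have
$z_j(\partial_j\sigma+\sigma\partial_{j-1})=\partial_j^2-\partial_{j-1}^2=0$, and
$S$ is a domain, so $\partial_j\sigma+\sigma\partial_{j-1}=0$. Choose $\eta$ of
degree $1$ on $E$ with $\delta\eta+\eta\delta=z_j$. The operator $\eta\sigma$ has
total degree $0$ and lowers the degree in $P$, so it is nilpotent. Thus
$w=1-\eta\sigma$ is invertible, and
\[
(\delta+\partial_j)w-w(\delta+\partial_{j-1})
=z_j\sigma-(\delta\eta+\eta\delta)\sigma
+\eta(\partial_j\sigma+\sigma\partial_{j-1})=0 .\qedhere
\]
\end{proof}

We return to $A$ and $L=k[[x_1,\dots,x_m]]$ of Lemma~\ref{key}. Put $s=2m$, and
make $A$ an algebra over $S=k[z_1,\dots,z_s]$ by sending $z_1,\dots,z_s$ to
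$x_1,\dots,x_m,y_1,\dots,y_m$. The two odd numbers
\[
r=2s-1,\qquad a=2^s-1
\]
are fixed from now on.

\medskip\noindent
{\bf Step 1.}
We define $E$ and $P$. The complex $E$ comes from the standard Koszul matrix
factorization of $\sum x_jy_j$ (cf.\ \cite{E}). Let $\Lambda$ be the exterior
algebra of $A^m$. Let $\mu_j$ be multiplication by the $j$-th basis vector and
$\iota_j$ contraction with its dual. Then $\iota_j\mu_j+\mu_j\iota_j=1$, each of
these operators has square zero, and all other pairs anticommute. Hence
$\delta=\sum_j(x_j\iota_j+y_j\mu_j)$ satisfies
\[
\delta^2=\sum_jx_jy_j=0,\qquad \delta\mu_j+\mu_j\delta=x_j,\qquad
\delta\iota_j+\iota_j\delta=y_j .
\]
Let $E$ be the unbounded complex with differential $\delta$ which has
$\Lambda^{\rm even}$ in each even degree and $\Lambda^{\rm odd}$ in each odd
degree. Then $E[2]=E$, and each $z_j$ acts null-homotopically on $E$. On
$E\otimes_AL$ the differential is $\sum x_j\iota_j$, the Koszul differential of
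the regular sequence $x_1,\dots,x_m$ of $L$. Therefore
\begin{equation}\label{EL}
H_j(E\otimes_AL)\cong
\begin{cases}k&\text{if $j$ is even,}\\0&\text{if $j$ is odd.}\end{cases}
\end{equation}

Let $K$ be the Koszul complex of $z_1,\dots,z_s$ over $S$. Identify $K_0$ and
$K_s$ with $S$, and splice two copies of $K$ to form
\[
P:\quad 0\to K_s\to\cdots\to K_1\longrightarrow K_{s-1}\to\cdots\to K_0\to0 ,
\]
where the middle map is the composite $K_1\to K_0=K_s\to K_{s-1}$. This complex
lies in degrees $0,\dots,r$, its matrices have entries in $(z_1,\dots,z_s)$, and
its total rank is $2a$. After inverting any $z_j$, the complex $K$ becomes exact,
so $P$ becomes exact and hence contractible. In particular the even part and the
odd part of $P$ have the same rank, namely $a$.

Put $D=E\otimes_SP$. By Lemma~\ref{split} and $E[2]=E$,
\begin{equation}\label{D}
D\cong(E\oplus E[1])^{\oplus a}.
\end{equation}
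Consequently there is an isomorphism of complexes $\varphi:D\to D[r]$.

\medskip\noindent
{\bf Step 2.}
We construct $G$. Let $E_{<0}$ be the subcomplex formed by the terms of $E$ of
negative degree, and put $F=(E/E_{<0})\otimes_SP$. This is a complex of finite
free $A$-modules with $F_j=0$ for $j<0$. It becomes contractible after inverting
any $z_j$, because $P$ does. So each homology module of $F$ and of $F\otimes_AL$
has finite length.

The kernel of the natural surjection $\pi:D\to F$ is $E_{<0}\otimes_SP$. It lies
in degrees less than $r$, where $F[r]$ is zero. Hence $\pi[r]\circ\varphi$
factors through $\pi$, and we get a commutative square
\[
\begin{array}{ccc}
D&\stackrel{\varphi}{\longrightarrow}&D[r]\\
{\scriptstyle\pi}\downarrow\phantom{\scriptstyle\pi}&&
\phantom{\scriptstyle\pi[r]}\downarrow{\scriptstyle\pi[r]}\\
F&\stackrel{\psi}{\longrightarrow}&F[r]
\end{array}
\]
with $\psi$ surjective. Since $\pi$ is bijective in degrees $\ge r$, the map
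$\psi$ is bijective in degrees $\ge2r$. Put $G=\ker\psi$. The sequence
\begin{equation}\label{ses}
0\longrightarrow G\longrightarrow F\stackrel{\psi}{\longrightarrow}F[r]
\longrightarrow0
\end{equation}
splits in each degree, and $A$ is local. Thus $G$ is a complex of finite free
modules in degrees $0,\dots,2r-1$. Its homology has finite length by the long
exact sequence of \eqref{ses}. So $G\in C(A)$.

\medskip\noindent
{\bf Step 3.}
We compute $\chi_G(L)$ modulo $2$. Put $\ell_j=\ell_A(H_j(F\otimes_AL))$. For
$j>r$ we have $H_j(F\otimes_AL)\cong H_j(D\otimes_AL)$, so $\ell_j=a$ by
\eqref{EL} and \eqref{D}. The sequence \eqref{ses} stays exact after tensoring
with $L$. As $G_{2r}=0$, it yields an exact sequence
\begin{multline*}
0\to H_{2r}(F\otimes L)\to H_r(F\otimes L)\to H_{2r-1}(G\otimes L)
\to H_{2r-1}(F\otimes L)\to\cdots\\
\cdots\to H_0(G\otimes L)\to H_0(F\otimes L)\to0 .
\end{multline*}
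The lengths of the terms of a finite exact sequence have an even sum. Therefore
\[
\chi_G(L)\equiv\sum_{j=0}^{2r}\ell_j-\sum_{j=0}^{r}\ell_j
=\ell_{r+1}+\cdots+\ell_{2r}=ra\equiv1\pmod 2 .
\]
This proves Lemma~\ref{key}, and with it Theorem~\ref{HK}.\qed

\end{document}
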